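\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\begin{document}
\begin{Large}
\noindent{\bf The ratio limit problem of de Bruijn and Erd\H{o}s\\
for renewal sequences and Green functions}
\end{Large}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract}. The renewal sequences $u_n$ for which $u_{n-1}/u_n$ converges are characterized. In particular, an irreducible aperiodic recurrent Markov chain is shown to have the strong ratio limit property exactly when its first return probabilities are negligible compared with its return probabilities. The transient random walks on $\mathbb Z^d$ whose Green function satisfies $G(x-y)/G(x)\to1$ are also characterized, and all weakly transient walks are shown to be among them. Neither characterization assumes moments or regularity.

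\section{Introduction and results}

We write $\mathbb Z_+=\{0,1,2,\dots\}$ and extend sequences on $\mathbb Z_+$ by zero to $\mathbb Z$. For functions $a$ and $b$ on $\mathbb Z^d$, their convolution is $a*b$, and $a^{n*}$ is the $n$-fold convolution of $a$. Here $a^{0*}=\delta_0$, where $\delta_x$ is the indicator of the point $x$.

Let $f=\{f_k\}_{k\ge1}$ be a nonnegative sequence whose support has greatest common divisor $1$, and put $f_0=0$. It need not be summable. Its {\it renewal sequence} $u:=\sum_{n\ge0}f^{n*}$ solves
$$u_0=1,\qquad u_n=\sum_{k=1}^nf_ku_{n-k}\quad(n\ge1),$$
and $u_n>0$ for all large $n$. Put $\widehat f(s):=\sum_kf_ks^k$ for $s\ge0$, and let $r$ be the radius of convergence of $\sum_nu_ns^n$. Thus
$$r=\sup\{s\ge0:\widehat f(s)<1\}\in[0,\infty),\qquad \widehat f(r)\le1,$$
and no $s\neq r$ solves $\widehat f(s)=1$. If $u_{n-1}/u_n$ has a limit, the limit is $r$. We call $f$ {\it persistent} if $\widehat f(r)=1$. Every probability distribution $f$ is persistent, with $r=1$.

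Let $p$ be a probability distribution on $\mathbb Z^d$. It is {\it irreducible} if its support generates $\mathbb Z^d$ as a semigroup, and {\it transient} if its Green function $G:=\sum_{n\ge0}p^{n*}$ is finite. A transient $p$ is {\it weakly transient} if $\sum_nnp^{n*}(0)=\infty$. Put $M(\lambda):=\sum_yp(y)e^{\lambda\cdot y}\in(0,\infty]$ for $\lambda\in\mathbb R^d$. A function $h\ge0$ is {\it harmonic} if $h(y)=\sum_zp(z)h(y+z)$ for all $y$. For irreducible transient $p$, a {\it Martin limit} is a pointwise limit
$$h(y)=\lim_{n\to\infty}\frac{G(x_n-y)}{G(x_n)}\qquad\mbox{with }|x_n|\to\infty.$$

For a probability distribution $f$ with finite mean, $u_{n-1}/u_n\to1$ by the theorem of Erd\H{o}s et al.\ \cite{efp}. For infinite mean this can fail. De Bruijn and Erd\H{o}s \cite{be} studied the convergence of $u_{n-1}/u_n$ for general positive $f$ and gave sufficient conditions, such as the convergence of $f_{n-1}/f_n$. In the persistent case, $f_n=o(u_n)$ is easily seen to be necessary, and the question of its sufficiency goes back to their work. Orey \cite{o} showed that the convergence of this ratio is equivalent to the strong ratio limit property of a recurrent Markov chain. Other sufficient conditions are due to Chung and Erd\H{o}s \cite{ce}, Garsia et al.\ \cite{gor}, Garsia \cite{g}, and Kingman and Orey \cite{ko}. For Green functions, Ney and Spitzer \cite{ns} found the Martin limits of walks with drift and sufficiently many exponential moments. For centered walks, $G$ is known to be asymptotic to a Newtonian kernel under a second moment if $d=3$, a moment of $|x|^2\log(1+|x|)$ if $d=4$, and a moment of order $d-2$ if $d\ge5$. See Spitzer \cite{s} and Uchiyama \cite{u}. On the other hand, rare long jumps can produce irregular Martin boundaries, as in Cartwright and Sawyer \cite{cs} and Gou\"ezel \cite{go}. This account of the older papers is from memory. The results that our proofs use are stated where they are needed.

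We solve the following two problems, which to our knowledge have remained open.

\medskip
{\sc Problem I}. When does $u_{n-1}/u_n$ converge? In particular, is $f_n=o(u_n)$ sufficient in the persistent case?

{\sc Problem II}. For which irreducible transient $p$ does
\begin{equation}\label{ratioG}
\lim_{|x|\to\infty}\frac{G(x-y)}{G(x)}=1\qquad\mbox{for every }y\in\mathbb Z^d
\end{equation}
hold?

\begin{theo}\label{t1}
Let $f$, $u$, and $r$ be as above.

(i) The ratio $u_{n-1}/u_n$ converges if and only if
\begin{equation}\label{cond}
\lim_{n\to\infty}\frac{f_{n-1}-rf_n}{u_n}=0.
\end{equation}

(ii) If $f$ is persistent, then $u_{n-1}/u_n$ converges if and only if $f_n/u_n\to0$.
\end{theo}

\begin{cor}\label{c1}
Consider an irreducible aperiodic recurrent Markov chain on a countable set, with $n$-step transition probabilities $q_n(i,j)$ and invariant measure $\pi$. Fix a state $o$, and let $f_n$ be the probability that the chain started at $o$ first returns to $o$ at time $n$. Then (1) and (2) below are equivalent.

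(1) The strong ratio limit property holds. That is, for all states $i,j,k,l$ and all $m\in\mathbb Z$,
$$\lim_{n\to\infty}\frac{q_{n+m}(i,j)}{q_n(k,l)}=\frac{\pi(j)}{\pi(l)}.$$

(2) $f_n/q_n(o,o)\to0$ as $n\to\infty$.
\end{cor}

\begin{rem}
To verify these conditions one needs only a lower bound for $u_n$. For instance, (\ref{cond}) holds if $f_{n-1}-rf_n=o(\sum_{i=1}^kf_n^{i*})$ for some $k$. For another instance, let $f$ be a probability distribution whose tail $\bar f_n:=\sum_{k>n}f_k$ is regularly varying with index in $(-1,0)$. Garsia and Lamperti \cite{gl} proved that $\liminf_nn\bar f_nu_n>0$. Hence $n\bar f_nf_n\to0$ implies $u_{n-1}/u_n\to1$, whether or not the strong renewal theorem holds.
\end{rem}

\begin{theo}\label{t2}
Let $p$ be irreducible and transient on $\mathbb Z^d$, $d\ge1$.

(i) Every Martin limit is harmonic if and only if
\begin{equation}\label{condG}
\lim_{|x|\to\infty}\frac{p(x)}{G(x)}=0.
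\end{equation}

(ii) The relation (\ref{ratioG}) is equivalent to (\ref{condG}) together with $M(\lambda)\ne1$ for every $\lambda\ne0$.
\end{theo}

The requirement on $M$ is automatic for centered walks and for symmetric walks. The next two propositions give conditions in which $G(x)$ does not appear.

\begin{prop}\label{p1}
Every irreducible weakly transient $p$ satisfies (\ref{ratioG}).
\end{prop}

\begin{prop}\label{p2}
Let $d\ge3$, and consider irreducible $p$ with mean zero and finite variance.

(i) If $p(x)=o(|x|^{2-d})$, then (\ref{ratioG}) holds. In particular, it always holds for $d=3$ and $d=4$.

(ii) For every $d\ge5$, there is a symmetric such $p$ with $p(x)=O(|x|^{2-d})$ for which (\ref{ratioG}) fails.
\end{prop}

\begin{rem}
Our scheme of proof is taken from Watanabe \cite{w}, who studied the tails of $O$-subexponential infinitely divisible distributions. One passes to subsequential limits of normalized translates, derives a convolution equation for the limit, and shows that this equation has only exponential solutions. Condition (\ref{cond}) is modelled on (1.1) of \cite{w}. Its necessity in the non-persistent case is proved by the deconvolution argument of Lemma 3.4 of \cite{w}.

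In \cite{w}, the passage to the limit is justified by $O$-subexponentiality. Here that hypothesis would read $u*u=O(u)$, and it is not available. It is even incompatible with the ratio limit in the persistent case. Lemmas \ref{tight} and \ref{weight} take its place, and they are the main new ingredients.
\end{rem}

\section{Preliminaries}

We first set up the limit functions and collect the uniqueness results to be applied to them. We shall often use
$$f\le u,\qquad f^{k*}*u\le u,\qquad u_ju_{n-j}\le u_n.$$
Fix $N\ge1$ such that $u_n>0$ for all $n\ge N$, and put $v_n:=\sum_{i=0}^Nu_{n-i}$. Let $\Lambda$ be the set of increasing sequences of positive integers along which both limits
\begin{equation}\label{prof}
m(j):=\lim_n\frac{u_{n-j}}{v_n},\qquad \varphi(j):=\lim_n\frac{f_{n-j}}{v_n}
\end{equation}
exist and are finite for all $j\in\mathbb Z_+$. For a function $w$ on $\mathbb Z_+$, put
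$$Pw(j):=\sum_{k=1}^\infty f_kw(j+k),\qquad P_Kw(j):=\sum_{k=1}^Kf_kw(j+k).$$
Let $e_r(j):=r^j$, with $0^0=1$. Then $Pe_r=\widehat f(r)e_r$.

\begin{lem}\label{select}
(i) Every increasing sequence of positive integers has a subsequence in $\Lambda$. Each limit $m$ satisfies $m\not\equiv0$ and $Pm\le m$.

(ii) If each limit $m$ is a multiple of $e_r$, then $u_{n-1}/u_n\to r$.
\end{lem}
Proof. The ratio $u_{n-j}/v_n$ is at most $1$ for $j\le N$ and at most $1/u_j$ for $j>N$. Since $f\le u$, the diagonal procedure gives a subsequence in $\Lambda$. We have $\sum_{j=0}^Nm(j)=1$, and Fatou's lemma gives $Pm\le m$. If $m=m(0)e_r$, then $m(0)>0$, and $u_{n-1}/u_n\to m(1)/m(0)=r$ along the subsequence. This proves (ii). \hfill$\Box$

\medskip
For $c=0$, the next lemma is the known half-line form of the Choquet--Deny theorem. The idea of proving it by exchangeability is from Alzaid et al.\ \cite{ars}.

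\begin{lem}\label{liouville}
Let $w:\mathbb Z_+\to[0,\infty)$ satisfy $w=Pw+ce_r$ with $c\ge0$. Then $w=w(0)e_r$.
\end{lem}
Proof. Iteration gives $w\ge c\sum_{i\ge0}\widehat f(r)^ie_r$. If $\widehat f(r)=1$, this forces $c=0$, and we put $h:=w$. Otherwise we put $h:=w-c(1-\widehat f(r))^{-1}e_r$. In both cases $h\ge0$ and $h=Ph$. It suffices to show that $h$ is a multiple of $e_r$.

If $h(j)=0$ for some $j$, then $h(j+k)=0$ for all $k\ge N$, because $h=P^ih$ for all $i$. Downward induction then gives $h\equiv0$. So assume that $h>0$, and fix $j$. The numbers
$$f_{k_1}\cdots f_{k_i}\,h(j+k_1+\dots+k_i)/h(j)$$
are the finite-dimensional probabilities of an infinite exchangeable sequence with values in the support of $f$. By de Finetti's theorem, there is a random probability distribution $\{f_kZ_k\}$ on that support such that
$$\mathbb E[Z_{k_1}\cdots Z_{k_i}]=h(j+k_1+\dots+k_i)/h(j).$$
Expanding the square, we get $\mathbb E[(Z_k^l-Z_l^k)^2]=0$ for all $k,l$ in the support. Hence $Z_k=Z^k$ for one random variable $Z\ge0$. Since $\widehat f(Z)=1$, we must have $Z=r>0$. Therefore $h(j+k)=r^kh(j)$ for all $j\ge0$ and $k\ge N$. Finally, $r^{N+1}h(j)=h(j+N+1)=r^Nh(j+1)$ gives $h(j+1)=rh(j)$. \hfill$\Box$

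\begin{lem}\label{cd}(Choquet and Deny \cite{cd}, Doob et al.\ \cite{dsw})
Let $p$ be irreducible on $\mathbb Z^d$. Every nonnegative harmonic function is a mixture of the functions $e^{\lambda\cdot y}$ with $M(\lambda)=1$.
\end{lem}

\begin{lem}\label{orey}(Orey \cite{o})
In the setting of Corollary \ref{c1}, statement (1) holds if and only if $q_{n+1}(o,o)/q_n(o,o)\to1$.
\end{lem}

For real numbers $Y_1,\dots,Y_\ell$ and $1\le j<\ell$, put
$$D_j:=\sup_{t\in\mathbb R}\left|\frac{\#\{i\le j:Y_i\ge t\}}{j}-\frac{\#\{i>j:Y_i\ge t\}}{\ell-j}\right|.$$

\begin{lem}\label{sample}
Let $0<\eta<1$. There is $C(\eta)<\infty$ such that, whenever $Y_1,\dots,Y_\ell$ is a uniformly random arrangement of a finite list of real numbers,
$$\sum_{j=1}^{\ell-1}\mathbb P(D_j>\eta)\le C(\eta).$$
\end{lem}
Proof. By symmetry it is enough to sum over $j\le\ell/2$. Label the entries of the list in a fixed nonincreasing order. Let $a_s$ be the proportion of the first $j$ positions occupied by labels $1,\dots,s$. It is nondecreasing in $s$ and has mean $s/\ell$. If $a_s'$ is the same proportion for the last $\ell-j$ positions, then $a_s-s/\ell=(1-j/\ell)(a_s-a_s')$. Hence $D_j>\eta$ implies $|a_s-s/\ell|>\eta/2$ for some $s$.

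Put $Q:=\lceil4/\eta\rceil$ and $s_i:=\lfloor i\ell/Q\rfloor$ for $0\le i\le Q$. An integer strictly between $s_i$ and $s_{i+1}$ is within $\eta\ell/4$ of both. By monotonicity, $D_j>\eta$ therefore implies $|a_{s_i}-s_i/\ell|>\eta/4$ for some $i$. Hoeffding's inequality for sampling without replacement \cite{h} states that $\mathbb P(|a_s-s/\ell|>t)\le2e^{-2jt^2}$. Thus
$$\mathbb P(D_j>\eta)\le2(Q+1)e^{-j\eta^2/8},$$
which is summable in $j$. \hfill$\Box$

\section{Convolution lemmas}

The three estimates below allow us to pass to the limit in convolution equations. The first says that, under (\ref{condG}), a typical step of a path from $0$ to $x$ is of bounded size, uniformly in $x$. It does not require irreducibility.

\begin{lem}\label{tight}
Let $p$ be transient on $\mathbb Z^d$. Suppose that, for every $\epsilon>0$, we have $p\le\epsilon G$ outside a finite set. Then, for every $\delta>0$, there is a finite set $A$ such that
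$$\sum_{y\notin A}p(y)G(x-y)\le\delta G(x)\qquad\mbox{for all }x\ne0.$$
\end{lem}
Proof. Let $0<\eta<1/2$ and $T:=4^{2/\eta}$. Let $\epsilon>0$, and let $A\ni0$ be a finite set outside which $p\le\epsilon G$. Fix $x\ne0$. Since $(p*G)(x)=G(x)$, we may assume that $G(x)>0$.

Give a finite word $(y_1,\dots,y_\ell)$ in $\mathbb Z^d$ the weight $p(y_1)\cdots p(y_\ell)$. The words with sum $x$ have total weight $G(x)$. Let $(X_1,\dots,X_L)$ be one of them, chosen with probability proportional to its weight. Given $L$, its letters are exchangeable. Put $S_j:=X_1+\dots+X_j$ and $\psi(y):=G(x-y)/G(x)$. Then
\begin{equation}\label{law}
\mathbb P(L\ge j,\,X_1=y_1,\dots,X_j=y_j)=p(y_1)\cdots p(y_j)\,\psi(y_1+\dots+y_j).
\end{equation}
Thus we have to bound $\mathbb P(X_1\notin A)$. The case $j=1$ also gives $\sum_yp(y)\psi(y)=1$, so that
\begin{equation}\label{markov}
p(\{y:\psi(y)\ge t\})\le1/t\qquad(t>0).
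\end{equation}

For $j\ge1$, let $E_j$ be the event that $L>j$, that $\psi(S_j)\ge T$, and that
$$\#\{i>j:\psi(X_i)\ge\psi(S_j)\}\ge2\eta(L-j).$$
If $X_1\notin A$ and $E_1$ fails, then one of the following three events occurs.

(a) $X_1\notin A$ and $\psi(X_1)<T$. By (\ref{law}), this has probability at most $Tp(A^c)$.

(b) $X_1\notin A$ and $L\le1/\eta$. This has probability at most $\epsilon/\eta$, because
$$\mathbb P(X_1\notin A,\,L=\ell)\le\epsilon\,(G*p^{(\ell-1)*})(x)/G(x)\le\epsilon.$$

(c) $L>1/\eta$ and $\#\{i>1:\psi(X_i)\ge\psi(X_1)\}<2\eta(L-1)$. In any list of numbers, at most $a+1$ entries are matched or exceeded by fewer than $a$ other entries. By exchangeability, given $L>1/\eta$, this event has probability at most $2\eta+1/L\le3\eta$.

It remains to treat $\{X_1\notin A\}\cap E_1$. We do so by replacing the first letter with a word having the same sum. If $\psi(y)\ge T$, let $W(y)$ be the total weight of the nonempty words with sum $x-y$ in which a proportion at least $2\eta$ of the letters $z$ satisfy $\psi(z)\ge\psi(y)$. Otherwise let $W(y):=0$. Then $\mathbb P(E_j)=G(x)^{-1}\sum_yp^{j*}(y)W(y)$. For $y\notin A$, we have $y\ne0$ and hence $p(y)\le\epsilon\sum_{j\ge1}p^{j*}(y)$. Consequently,
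\begin{equation}\label{switch}
\mathbb P(\{X_1\notin A\}\cap E_1)=\frac1{G(x)}\sum_{y\notin A}p(y)W(y)\le\epsilon\sum_{j=1}^\infty\mathbb P(E_j).
\end{equation}

We show that the last sum is bounded in terms of $\eta$ alone. Let $E_j'$ be the event that $L\ge j$, that $\psi(S_j)\ge T$, and that
$$\#\{i\le j:\psi(X_i)\ge\psi(S_j)\}\ge\eta j.$$
On $E_j\setminus E_j'$, the numbers $Y_i:=\psi(X_i)$ satisfy $D_j>\eta$. Conditioning on the multiset of letters and applying Lemma \ref{sample}, we get
$$\sum_{j=1}^\infty\mathbb P(E_j\setminus E_j')\le C(\eta).$$
Next, split $E_j'$ according to $t_a\le\psi(S_j)<2t_a$, where $t_a:=2^aT$ and $a\in\mathbb Z_+$. On the $a$-th part, at least $\eta j$ of the first $j$ letters satisfy $\psi(X_i)\ge t_a$. There are at most $2^j$ choices for their positions. For $j\ge2/\eta$, (\ref{law}) and (\ref{markov}) therefore give
$$\mathbb P(E_j')\le\sum_{a=0}^\infty2t_a\,2^j\,t_a^{-\eta j}\le2^{j+1}\sum_{a=0}^\infty t_a^{-\eta j/2}\le2^{j+1}\sum_{a=0}^\infty4^{-j}2^{-a}=4\cdot2^{-j}.$$
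Hence $\sum_j\mathbb P(E_j')\le2/\eta+4$. Combining these bounds with (a), (b), (c), and (\ref{switch}), we arrive at
$$\mathbb P(X_1\notin A)\le3\eta+Tp(A^c)+\epsilon\,(C(\eta)+3/\eta+4).$$
The right side does not depend on $x$. It is less than $\delta$ if we choose first $\eta$ small, then $\epsilon$ small, and then $A$ large. \hfill$\Box$

\medskip
If $f$ is not persistent, long steps do not disappear in the limit. We then have to change the length of one of them by one unit. The following weight selects that step. For positive $k,l,l'$, put
$$\chi(k,l,l'):=\frac{k^{-2}}{k^{-2}+l^{-2}+l'^{-2}}.$$

\begin{lem}\label{weight}
For every renewal sequence and every $n$,
$$\sum_{k,l,l'\ge1}\chi(k,l,l')\,u_kf_lf_{l'}\,u_{n-k-l-l'}\le2u_n.$$
\end{lem}
Proof. Substitute $u_k=\sum_{j\ge1}f_k^{j*}$. The $j$-th term becomes
$$\sum_{y_1,\dots,y_{j+2}\ge1}\chi(y_1+\dots+y_j,y_{j+1},y_{j+2})\,f_{y_1}\cdots f_{y_{j+2}}\,u_{n-y_1-\dots-y_{j+2}}.$$
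The factor multiplying $\chi$ is symmetric in the $y_i$. So we may replace $\chi$ by the average, over the $\binom{j+2}2$ pairs $a<b$, of
$$\chi_{ab}:=\chi(k_{ab},y_a,y_b),\qquad k_{ab}:=\sum_{i\ne a,b}y_i.$$
To bound this average, assume that $y_1\ge\dots\ge y_{j+2}$, and put $S:=y_2+\dots+y_{j+2}$. For $a<b$, we have $k_{ab}+y_b\ge S$, and so
$$\chi_{ab}\le\frac{y_b^2}{y_b^2+k_{ab}^2}\le\frac{2y_b^2}{S^2}.$$
Since $(b-1)y_b\le S$, it follows that
$$\sum_{a<b}\chi_{ab}\le\sum_{b\ge2}\frac{2(b-1)y_b^2}{S^2}\le\sum_{b\ge2}\frac{2y_b}S=2.$$
Thus the $j$-th term is at most
$$\frac4{(j+1)(j+2)}\,(f^{(j+2)*}*u)_n\le\frac{4u_n}{(j+1)(j+2)}.$$
These bounds add up to $2u_n$. \hfill$\Box$

\begin{lem}\label{diff}
Let $K\ge1$ be an integer, and suppose that $|f_{k-1}-rf_k|\le\epsilon u_k$ for all $k>K$. Put $g_k:=f_k1_{\{k>K\}}$ and $c:=g^{2*}+g^{3*}*u$. Then, for every $n$,
$$|c_{n-1}-rc_n|\le(25\epsilon+18r/K)\,u_n+4rf_{K+1}u_{n-K-1}.$$
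\end{lem}
Proof. The difference $g_{k-1}-rg_k$ vanishes for $k\le K$, and for $k>K$
\begin{equation}\label{dg}
|g_{k-1}-rg_k|\le\epsilon u_k+rf_{K+1}1_{\{k=K+1\}}.
\end{equation}
Convolving with $g$, and using $g*u\le u$ and $g\le u$, we obtain
\begin{equation}\label{d2}
|g^{2*}_{n-1}-rg^{2*}_n|\le\epsilon u_n+rf_{K+1}u_{n-K-1}.
\end{equation}
Let $t:=g^{3*}*u$. The values of $\chi$ at the three cyclic shifts of $(k,l,l')$ add up to $1$. Hence
$$t_n=3\sum_{k,l,l'>K}\chi(k,l,l')\,g_kg_lg_{l'}\,u_{n-k-l-l'}.$$
In the same formula for $t_{n-1}$, replace $k$ by $k-1$. This gives
$$t_{n-1}-rt_n=3\sum_{k,l,l'>K}B(k,l,l')\,g_lg_{l'}\,u_{n-k-l-l'},$$
where
$$B(k,l,l'):=\chi(k-1,l,l')(g_{k-1}-rg_k)+r\bigl(\chi(k-1,l,l')-\chi(k,l,l')\bigr)g_k.$$
For $k>K$, we have
$$1\le\frac{\chi(k-1,l,l')}{\chi(k,l,l')}\le\Bigl(\frac k{k-1}\Bigr)^2\le1+\frac3K\le4.$$
Together with (\ref{dg}), $g\le u$, and $\chi\le1$, this yields
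$$|B(k,l,l')|\le(4\epsilon+3r/K)\chi(k,l,l')u_k+rf_{K+1}1_{\{k=K+1\}}.$$
By Lemma \ref{weight} and $g^{2*}*u\le u$,
$$|t_{n-1}-rt_n|\le6(4\epsilon+3r/K)u_n+3rf_{K+1}u_{n-K-1}.$$
Adding (\ref{d2}) completes the proof. \hfill$\Box$

\section{Proof of results}

We begin with the two implications in Theorem \ref{t1} (i).

\begin{lem}\label{suff}
If (\ref{cond}) holds, then $u_{n-1}/u_n\to r$.
\end{lem}
Proof. Take a sequence in $\Lambda$, with limits $m$ and $\varphi$ as in (\ref{prof}). All limits in $n$ below are along this sequence. Condition (\ref{cond}) gives $\varphi(j+1)=r\varphi(j)$, so $\varphi=\varphi(0)e_r$.

By Lemma \ref{select}, $P^im\le m$ for all $i$. Hence $w_i:=(I-P)^im$ is well defined, where $I$ is the identity. We have $|w_i|\le2^im$ and
\begin{equation}\label{chain}
w_i=Pw_i+w_{i+1}.
\end{equation}
Moreover, $w_i=\lim_{K\to\infty}(I-P_K)^im$ pointwise, since $P_K^im\uparrow P^im$ for each $i$.

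Fix $K\ge N$, and let $g$ and $c$ be as in Lemma \ref{diff}. The sequence $b:=\delta_0-f+g$ has finite support, and
$$\lim_n\frac{(b^{i*}*u)_{n-j}}{v_n}=(I-P_K)^im(j).$$
From $(\delta_0-f)*u=\delta_0$, we get successively
\begin{align*}
b*u&=\delta_0+g*u,\\
b^{2*}*u&=b+g+g^{2*}*u,\\
b^{3*}*u&=b^{2*}+b*g+c.
\end{align*}
The first two right sides are eventually nonnegative, so $w_1\ge0$ and $w_2\ge0$. The third identity gives
\begin{equation}\label{third}
(I-P_K)^3m(j)=\Bigl(1-\sum_{k\le K}f_kr^k\Bigr)\varphi(0)r^j+\lim_n\frac{c_{n-j}}{v_n}.
\end{equation}
As $\widehat f(r)\le1$, this shows that $w_3\ge0$.

Put $\epsilon_K:=\sup_{k>K}|f_{k-1}-rf_k|/u_k$, which tends to $0$. By (\ref{third}) and Lemma \ref{diff},
\begin{align*}
&|(I-P_K)^3m(j+1)-r(I-P_K)^3m(j)|\\
&\qquad\le(25\epsilon_K+18r/K)\,m(j)+4rf_{K+1}m(j+K+1).
\end{align*}
The right side tends to $0$ as $K\to\infty$, because the series $Pm(j)$ converges. Therefore $w_3=w_3(0)e_r$. Applying Lemma \ref{liouville} to (\ref{chain}) for $i=2,1,0$ in turn, we find that $w_2$, $w_1$, and $w_0=m$ are nonnegative multiples of $e_r$. Lemma \ref{select} (ii) finishes the proof. \hfill$\Box$

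\medskip
When $r>0$, replacing $f_k$ by $r^kf_k$ replaces $u_n$ by $r^nu_n$. This affects none of the conditions in Theorem \ref{t1}, so we may then assume that $r=1$.

\begin{lem}\label{nec}
Suppose that $u_{n-1}/u_n\to r$. Then (\ref{cond}) holds. If $f$ is persistent, then also $f_n/u_n\to0$.
\end{lem}
Proof. If $r=0$, then (\ref{cond}) follows from $f_{n-1}\le u_{n-1}$. So let $r=1$.

Suppose first that $\widehat f(1)=1$. For $n>K$, we have $f_n\le u_n-\sum_{k\le K}f_ku_{n-k}$. Thus $\limsup_nf_n/u_n\le\sum_{k>K}f_k$ for every $K$. Hence $f_n=o(u_n)$, and (\ref{cond}) follows.

Suppose next that $\widehat f(1)<1$, so that $u$ is summable. Put $a_k:=u_{k-1}-u_k$ for $k\ge0$. For $K\ge N$, put $\epsilon_K:=\sup_{k>K}|a_k|/u_k$, which tends to $0$. We have $(a*f)_n=a_n$ for $n\ge2$. Therefore, for $n>K$,
$$\Bigl|\sum_{k=0}^Ka_kf_{n-k}\Bigr|\le|a_n|+\epsilon_K(u*f)_n\le2\epsilon_Ku_n.$$
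Apply this with $n-j$ in place of $n$ and divide by $v_n$. Pass to the limit along a sequence in $\Lambda$, and then let $K\to\infty$. Since $0\le\varphi\le m\equiv1/(N+1)$, we obtain, for all $j\ge0$,
$$0=\sum_{k=0}^\infty a_k\varphi(j+k)=\sum_{k=0}^\infty u_k\bigl(\varphi(j+k+1)-\varphi(j+k)\bigr).$$
As in \cite{w}, the kernel $u$ is a multiple of an infinitely divisible distribution and can be cancelled. Here its inverse $\delta_0-f$ is explicit, and applying $I-P$ gives $\varphi(j+1)=\varphi(j)$. Since $v_n/u_n\to N+1$, the case $j=0$ shows that $(f_{n-1}-f_n)/u_n\to0$ along every sequence in $\Lambda$. By Lemma \ref{select} (i), (\ref{cond}) holds. \hfill$\Box$

\medskip
Proof of Theorem \ref{t1}. Lemmas \ref{suff} and \ref{nec} give (i) and the necessity in (ii). For the sufficiency in (ii), let $r=1=\widehat f(1)$ and $f_n=o(u_n)$. Lemma \ref{tight} applies with $d=1$, $p=f$, and $G=u$. For each $\delta>0$, it provides $K$ such that
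$$\sum_{k\le K}f_ku_{n-k}\ge(1-\delta)u_n\qquad(n\ge1).$$
Hence every limit $m$ satisfies $(1-\delta)m\le Pm\le m$ for all $\delta>0$, that is, $m=Pm$. Lemma \ref{liouville} and Lemma \ref{select} (ii) now give $u_{n-1}/u_n\to1$. \hfill$\Box$

\medskip
Proof of Corollary \ref{c1}. The sequence $f$ is a probability distribution whose support has greatest common divisor $1$, and $u_n=q_n(o,o)$. Combine Theorem \ref{t1} (ii) with Lemma \ref{orey}. \hfill$\Box$

\medskip
Proof of Theorem \ref{t2}. We have $p^{k*}(y)G(x-y)\le G(x)$ for all $k$. By irreducibility, $G(x-y)/G(x)$ is thus bounded in $x$ for each $y$. Hence every sequence with $|x_n|\to\infty$ has a subsequence that defines a Martin limit.

(i) Suppose that (\ref{condG}) holds, and let $h$ be the Martin limit along $\{x_n\}$. Let $\delta>0$, and take $A$ from Lemma \ref{tight}. For $x_n\ne y$,
$$(1-\delta)G(x_n-y)\le\sum_{z\in A}p(z)G(x_n-y-z).$$
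This and Fatou's lemma give $(1-\delta)h(y)\le\sum_zp(z)h(y+z)\le h(y)$. Thus $h$ is harmonic.

If (\ref{condG}) fails, there are $c>0$ and a sequence $\{x_n\}$ that defines a Martin limit $h$ and satisfies $p(x_n)\ge cG(x_n)$. For a finite set $A$ and large $n$,
$$G(x_n)\ge p(x_n)+\sum_{z\in A}p(z)G(x_n-z).$$
Hence $\sum_zp(z)h(z)\le1-c<h(0)$, and $h$ is not harmonic.

(ii) Suppose that (\ref{condG}) holds and that $M(\lambda)\ne1$ for $\lambda\ne0$. By (i) and Lemma \ref{cd}, every Martin limit is constant, and so equals $1$. This is (\ref{ratioG}).

Conversely, (\ref{ratioG}) implies (\ref{condG}) by (i). It also implies $G(ny)^{1/n}\to1$ for every $y\ne0$. If $M(\lambda)=1$, then $e^{\lambda\cdot x}G(x)$ is the Green function of the distribution $e^{\lambda\cdot x}p(x)$, and is therefore at most its value $G(0)$ at the origin. Hence $\lambda\cdot y\le0$ for all $y\in\mathbb Z^d$, so $\lambda=0$. \hfill$\Box$

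\medskip
Proof of Proposition \ref{p1}. Let $A$ be finite and $x\notin A$. Counting only the words that consist of one letter $x$ and of letters from $A$ with sum $0$, we get
$$G(x)\ge p(x)\sum_{n=0}^\infty(n+1)(p1_A)^{n*}(0).$$
By weak transience, the sum tends to infinity as $A\uparrow\mathbb Z^d$. Thus (\ref{condG}) holds. If $M(\lambda)=1$ for some $\lambda\ne0$, then $M(\lambda/2)<1$ by strict convexity. Since $p^{n*}(0)\le M(\lambda/2)^n$, this contradicts weak transience. Theorem \ref{t2} (ii) now applies. \hfill$\Box$

\medskip
Proof of Proposition \ref{p2}. (i) Jensen's inequality gives $M(\lambda)>1$ for $\lambda\ne0$. The aperiodic distribution $\tilde p:=(p+\delta_0)/2$ has Green function $2G$. By the local limit theorem (P7.9 of \cite{s}), the difference between $n^{d/2}\tilde p^{n*}(x)$ and a nondegenerate Gaussian density at $x/\sqrt n$ tends to $0$ uniformly in $x$. Summing over $|x|^2\le n\le2|x|^2$, we obtain $\liminf_{|x|\to\infty}|x|^{d-2}G(x)>0$. Thus $p(x)=o(|x|^{2-d})$ implies (\ref{condG}), and Theorem \ref{t2} (ii) gives (\ref{ratioG}). Finite variance implies $p(x)=o(|x|^{-2})$, which covers $d=3$ and $d=4$.

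(ii) Let $p_0$ give mass $1/2$ to the origin and mass $1/(4d)$ to each of its neighbours. We shall choose points $x_n$ with $|x_1|\ge4$ and $|x_{n+1}|\ge2|x_n|$. Put $a_n:=|x_n|^{2-d}$ and
$$p_n:=p_{n-1}+a_n(\delta_{x_n}+\delta_{-x_n}-2\delta_0),\qquad p:=\lim_{n\to\infty}p_n.$$
Since $2\sum_na_n<1/2$ and $2\sum_na_n|x_n|^2\le1$, these are symmetric irreducible probability distributions. Their covariance matrices lie in a fixed compact set of positive definite matrices, and $p(x)=O(|x|^{2-d})$.

Let $G_n$ be the Green function of $p_n$. For a symmetric irreducible distribution with finite support and covariance matrix $\Sigma$, the Green function is asymptotic to $c_d(\det\Sigma)^{-1/2}(x\cdot\Sigma^{-1}x)^{1-d/2}$; see Theorem 4.3.1 of \cite{ll}. We can therefore choose the $x_n$ inductively so that $G_{n-1}(x_n)\le C_1a_n$, with $C_1$ depending only on $d$.

Put $\Psi_n(\theta):=\sum_xp_n(x)(1-\cos\theta\cdot x)$, and define $\Psi$ in the same way from $p$. Then $\Psi_0\le\Psi_{n-1}\le\Psi\le\Psi_{n-1}+8a_n$. By Fourier inversion,
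$$|G(x)-G_{n-1}(x)|\le\frac{8a_n}{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{d\theta}{\Psi_0(\theta)^2}=:C_2a_n,$$
where $C_2<\infty$ because $d\ge5$. Hence $p(x_n)/G(x_n)\ge1/(C_1+C_2)$ for all $n$. By Theorem \ref{t2} (ii), (\ref{ratioG}) fails. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{ars} Alzaid, A. A., Rao, C. R., Shanbhag, D. N.: Solution of the integrated Cauchy functional equation using exchangeability. Sankhy\=a Ser. A 49 (1987) 189--194.
\bibitem{be} de Bruijn, N. G., Erd\H{o}s, P.: Some linear and some quadratic recursion formulas. I, II. Indag. Math. 13 (1951) 374--382; 14 (1952) 152--163.
\bibitem{cs} Cartwright, D. I., Sawyer, S.: The Martin boundary for general isotropic random walks in a tree. J. Theoret. Probab. 4 (1991) 111--136.
\bibitem{cd} Choquet, G., Deny, J.: Sur l'\'equation de convolution $\mu=\mu*\sigma$. C. R. Acad. Sci. Paris 250 (1960) 799--801.
\bibitem{ce} Chung, K. L., Erd\H{o}s, P.: Probability limit theorems assuming only the first moment. I. Mem. Amer. Math. Soc. 6 (1951).
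\bibitem{dsw} Doob, J. L., Snell, J. L., Williamson, R. E.: Application of boundary theory to sums of independent random variables. Contributions to Probability and Statistics, Stanford Univ. Press (1960) 182--197.
\bibitem{efp} Erd\H{o}s, P., Feller, W., Pollard, H.: A property of power series with positive coefficients. Bull. Amer. Math. Soc. 55 (1949) 201--204.
\bibitem{g} Garsia, A. M.: Some Tauberian theorems and the asymptotic behavior of probabilities of recurrent events. J. Math. Anal. Appl. 7 (1963) 146--162.
\bibitem{gl} Garsia, A., Lamperti, J.: A discrete renewal theorem with infinite mean. Comment. Math. Helv. 37 (1962/63) 221--234.
\bibitem{gor} Garsia, A., Orey, S., Rodemich, E.: Asymptotic behavior of successive coefficients of some power series. Illinois J. Math. 6 (1962) 620--629.
\bibitem{go} Gou\"ezel, S.: Martin boundary of random walks with unbounded jumps in hyperbolic groups. Ann. Probab. 43 (2015) 2374--2404.
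\bibitem{h} Hoeffding, W.: Probability inequalities for sums of bounded random variables. J. Amer. Statist. Assoc. 58 (1963) 13--30.
\bibitem{ko} Kingman, J. F. C., Orey, S.: Ratio limit theorems for Markov chains. Proc. Amer. Math. Soc. 15 (1964) 907--910.
\bibitem{ll} Lawler, G. F., Limic, V.: Random walk: a modern introduction. Cambridge Univ. Press, 2010.
\bibitem{ns} Ney, P., Spitzer, F.: The Martin boundary for random walk. Trans. Amer. Math. Soc. 121 (1966) 116--132.
\bibitem{o} Orey, S.: Strong ratio limit property. Bull. Amer. Math. Soc. 67 (1961) 571--574.
\bibitem{s} Spitzer, F.: Principles of random walk. Second edition. Springer, 1976.
\bibitem{u} Uchiyama, K.: Green's functions for random walks on $\mathbb Z^N$. Proc. London Math. Soc. 77 (1998) 215--240.
\bibitem{w} Watanabe, T.: Two hypotheses on the exponential class in the class of $O$-subexponential infinitely divisible distributions. arXiv preprint (2019).
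\end{thebibliography}
\end{document}
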